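\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the large deviation principle for multinomial dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenyon and Wolfram proved a large deviation principle for the multinomial dimer
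model on lattices in $\R^d$, as the multiplicity $N$ and then the size $n$ of the
graph go to infinity. We give a short, self-contained proof. By Stirling's formula,
the probability of an event is determined to leading order by a single
configuration. The upper bound then follows from convexity, and the lower bound
from one explicit construction. No torus asymptotics or patching are needed. The
proof does not use reflection symmetry of the lattice, and it allows $n$ and $N$ to
go to infinity at any relative rate. We also make precise how different boundary
multiplicities are to be weighted, and show by example that this is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{$N$-dimer cover} of a graph is a multiset of edges which meets every vertex
$N$ times. The \emph{multinomial dimer model} of Kenyon and Pohoata \cite{KP} weights
such a cover by the number of its lifts to perfect matchings of the \emph{blow-up
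graph}, in which every vertex is replaced by $N$ copies. When $N=1$ this is the usual
dimer model.

For $N=1$, the large scale behavior of random covers of a region is governed by a
variational principle. This was shown for $\Z^2$ by Cohn, Kenyon and Propp \cite{CKP}
using height functions, and for $\Z^3$ by Chandgotia, Sheffield and Wolfram
\cite{CSW} using divergence-free flows. Kenyon and Wolfram \cite{KW} established the
analogous result for large $N$ in every dimension. Their proof has the same
architecture as its predecessors. It computes the surface tension on the torus,
approximates a flow by a piecewise constant one, and patches samples from the torus
together using Hall's matching theorem. The purpose of this paper is to show that for
large $N$ these steps can all be omitted.

\subsection{Large deviations and variational principle}

Let $\Lambda$ be a bipartite lattice in $\R^d$ whose edge vectors at a white vertex
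are $e_1,\dots,e_D$. Its \emph{free energy} and \emph{surface tension} are
\begin{equation}\label{eq:sigma}
 F(\alpha)=\log\sum_{i=1}^D\exp(\alpha\cdot e_i),\qquad
 \sigma(s)=\sup_{\alpha\in\R^d}\big(\alpha\cdot s-F(\alpha)\big).
\end{equation}
Let $R_n\subset\frac1n\Lambda$ approximate a region $R$. Let $\rho_{n,N}$ be the law
of the flow of a multinomial dimer cover of $R_n$ whose flux through the boundary is
within a slowly shrinking threshold of a given measure $b$.

\begin{thm}[Rough statement; see Theorem~\ref{thm:ldp}]
As $n,N\to\infty$, and in particular as $N$ and then $n$ go to infinity, the measures
$\rho_{n,N}$ satisfy a large deviation principle with speed $Nn^d$. Up to an additive
constant, the rate function is $\int_R\sigma(\omega(x))\,\dd x$ on asymptotic flows
$\omega$ with boundary value $b$. It is infinite elsewhere.
\end{thm}

The iterated limit is \cite[Theorem 6.1]{KW}. Our starting point is that $R_n$ has
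only $(N+1)^{O(n^d)}=e^{o(Nn^d)}$ covers. So a partition function may be replaced by
its largest term, and there are three things to do.
\begin{itemize}
\item Stirling's formula identifies the exponential weight of a cover $M$ with the
entropy of the edge frequencies $M_e/N$ (Lemma~\ref{lem:stirling}).
\item At each white vertex this entropy is at most $-\sigma$ of the local slope
(Lemma~\ref{lem:gibbs}). Passing to a weak limit gives the upper bound.
\item Near any asymptotic flow there is \emph{one} cover for which this inequality is
almost sharp (Theorem~\ref{thm:approx}). This gives the lower bound.
\end{itemize}

The ingredients have earlier sources. The formula for the number of lifts is from
\cite{KP}, and the first step is the classical method of types
\cite[Section 2.1]{DZ}. Flows, their topology, and thresholds were introduced for
this kind of problem in \cite{CSW}. The other two steps amount to a
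$\Gamma$-convergence statement, and follow a pattern familiar in homogenization; see
in particular Gladbach, Kopfer, Maas and Portinale \cite{GKMP}. The idea of smoothing
a flow, sampling its edge probabilities, and correcting the divergence along paths
is from \cite[Section 6.2.1]{KW}, where the resulting cover is the frame into which
torus samples are patched. We give the correction by a formula, and observe that this
cover already carries the entire lower bound. No result of these papers is assumed.

\subsection{Boundary conditions}\label{sec:conventions}

The definition of $\rho_{n,N}$ in \cite{KW} has to be made precise at two points. In
both cases the most literal reading would make the theorem false, as we show in
Section~\ref{sec:examples}.

First, covers with different boundary multiplicities contain different numbers of
dimers. In \cite{KW} partition functions are divided by one factor of $N!$ for every
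$N$ dimers, using the approximate number of dimers $|R|Nn^d$. We use the exact number
for each cover. This does not change the measure conditioned on the boundary
multiplicities. Second, the discrete flux is measured after subtracting the reference
flow $1/D$, as in \cite{CSW}.

\bigskip
\noindent\textbf{Outline of paper}: Section~\ref{sec:background} defines the model,
its flows, and their boundary values. Section~\ref{sec:entropy} relates weights to
entropy, and entropy to surface tension. Section~\ref{sec:ldp} states and proves the
large deviation principle. Section~\ref{sec:examples}, which the proof does not use,
justifies the two conventions above, and Section~\ref{sec:questions} records an open
question.

\section{Background and preliminaries}\label{sec:background}

\subsection{Lattices and regions}

The white vertices of $\Lambda$ form a lattice $W\subset\R^d$ of covolume one, with
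fundamental parallelepiped $Q$. The black vertices form a disjoint translate of $W$.
Each $w\in W$ is joined to $w+e_i$ by an edge of \emph{type} $i$, for $i=1,\dots,D$.
The vectors $e_i$ are distinct, span $\R^d$, and sum to zero. Hence the \emph{Newton
polytope} $\cN=\mathrm{conv}\{e_1,\dots,e_D\}$ contains $0$ in its interior
$\cN^\circ$.

Let $R\subset\R^d$ be a compact domain with piecewise smooth boundary, and let
$S_\eps$ be the closed $\eps$-neighborhood of $\partial R$. The only regularity we
use is that the volume $|S_\eps|$ tends to $0$ with $\eps$.

Let $R_n\subset\frac1n\Lambda$ be finite subgraphs without isolated vertices. A
vertex is \emph{interior} if it has degree $D$ in $R_n$, and the other vertices form
$\partial R_n$. We assume that $R_n$ is a \emph{lattice approximation} of $R$, the
graph and its boundary converging to $R$ and $\partial R$. Precisely, for each
$\eps>0$ and all large $n$, a vertex of $\frac1n\Lambda$ outside $S_\eps$ is interior
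to $R_n$ if it lies in $R$, and is not in $R_n$ otherwise. In particular
$|\partial R_n|=o(n^d)$.

Constants $C$ and $O(\cdot)$ depend only on the fixed data, which are $\Lambda$, $R$,
$(R_n)$ and the boundary condition $b$ below. Further dependence is shown by a
subscript. We write $\kappa_\eps$ for a smooth, even probability density supported in
the ball of radius $\eps$.

\subsection{Definition of the model}

Fix $N\ge2$. A \emph{cover} of $R_n$ is a function $M:E(R_n)\to\Z_{\ge0}$ whose
vertex multiplicities $N_v=\sum_{e\ni v}M_e$ equal $N$ at interior vertices and lie
in $[1,N]$ on $\partial R_n$. It is \emph{feasible} if every edge is used by some
cover with the same vertex multiplicities. This holds, for instance, if $M_e\ge1$ for
all $e$.

To lift $M$ to the blow-up graph, one distributes the $N_v$ copies of each vertex $v$
among its edges, and then matches the copies along each edge. With $K(M)=\sum_eM_e$
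the number of dimers, the number of lifts and the \emph{weight} of $M$ are
\begin{equation}\label{eq:weight}
 L(M)=\frac{\prod_vN_v!}{\prod_eM_e!},\qquad
 \wt(M)=\frac{L(M)}{(N!)^{K(M)/N}}.
\end{equation}
Since $2K(M)=\sum_vN_v$, the weight is proportional to $L$ once the vertex
multiplicities are fixed, and so it defines the multinomial dimer measure.

\subsection{Weak topology on flows}

For a finite measure $\mu$ with values in $\R$ or $\R^d$, let
\[
 \|\mu\|=\sup\Big\{\int a\cdot\dd\mu:\ |a|\le1,\ \mathrm{Lip}(a)\le1\Big\}.
\]
For scalar measures, $\|\mu-\nu\|$ is the generalized Wasserstein distance
$\mathbb W^{1,1}_1(\mu,\nu)$ used in \cite{CSW,KW}; see \cite[Section 3]{PR}. All our
flows lie in the space $\cX$ of $\R^d$-valued measures which are supported in a fixed
large ball and have total variation below a fixed large constant. On $\cX$ the norm
$\|\cdot\|$ metrizes weak convergence. We identify a vector field $\omega$ with
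$\omega\,\dd x$.

The \emph{flow} $\omega_M\in\cX$ of a cover $M$ spreads the mass $n^{-d}(M_e/N)e_i$
along each edge $e$ of type $i$. We also record $M$ as a step function
$p_M:\R^d\to[0,1]^D$. On the cell $w+Q/n$ of a white vertex $w\in\frac1nW$, its $i$th
coordinate is $M_e/N$, where $e$ is the edge of type $i$ at $w$, or $0$ if that edge
is not in $R_n$. The \emph{slope} of $M$ is $s_M=\sum_ip_{M,i}\,e_i$. Moving each
mass from its edge to its cell shows that
\begin{equation}\label{eq:slope}
 \|\omega_M-s_M\|=O(1/n).
\end{equation}

\subsection{Boundary values}

Let $b$ be a finite signed measure on $\partial R$. The set $\AF(R,b)$ of
\emph{asymptotic flows with boundary value $b$} consists of the measurable
$\omega:R\to\cN$, extended by zero, such that
\begin{equation}\label{eq:AF}
 \int\omega\cdot\nabla\phi\,\dd x=\int\phi\,\dd b
 \qquad\text{for all }\phi\in C^\infty(\R^d).
\end{equation}
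This says that $\omega$ is divergence-free inside $R$ and has outward flux $b$. We
say that $b$ is \emph{extendable outside} if there is a divergence-free field
$\omega_{\rm out}:U\to\cN$, on an open set $U\supset R$, whose restriction to $R$
lies in $\AF(R,b)$.

With $\sign(v)=1$ for white and $-1$ for black vertices, the flux of a cover is
\begin{equation}\label{eq:flux}
 b_M=n^{1-d}\sum_{v\in\partial R_n}\sign(v)
 \Big(\frac{\deg_{R_n}(v)}D-\frac{N_v}N\Big)\delta_v .
\end{equation}
It depends only on the boundary multiplicities. Writing edges of $R_n$ as $e=(w,v)$
with $w$ white, and comparing the coefficients of each value of $\phi$, we have
\begin{equation}\label{eq:parts}
 \int\phi\,\dd b_M=n^{1-d}\sum_{e=(w,v)}\Big(\frac{M_e}N-\frac1D\Big)
 \big(\phi(v)-\phi(w)\big).
\end{equation}
For smooth $\phi$, expand $\phi(v)-\phi(w)$ to first order. The terms with $1/D$
cancel at each interior white vertex, since $\sum_ie_i=0$, and there are only
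$o(n^d)$ other white vertices. Thus, uniformly in $M$ and $N$ as $n\to\infty$,
\begin{equation}\label{eq:green}
 \int\phi\,\dd b_M=\int s_M\cdot\nabla\phi\,\dd x+o(1)\|\phi\|_{C^2}.
\end{equation}

\begin{lemma}\label{lem:flux}
For every $\delta>0$ there are $\delta'>0$ and $n_0$ with the following property. If
$n\ge n_0$ and $\|\omega_M-\omega\|<\delta'$ for some $\omega\in\AF(R,b)$, then
$\|b_M-b\|<\delta$.
\end{lemma}

\begin{proof}
Let $|\phi|\le1$ and $\mathrm{Lip}(\phi)\le1$, and write $\phi=\phi*\kappa_\eps+\psi$.
By \eqref{eq:slope}, \eqref{eq:AF} and \eqref{eq:green}, the smooth part contributes
at most $C_\eps(\delta'+o(1))$ to $|\int\phi\,\dd(b_M-b)|$. The remainder has
$|\psi|\le\eps$ and $\mathrm{Lip}(\psi)\le2$, so $|\int\psi\,\dd b|\le C\eps$. Take a
$(1/\eps)$-Lipschitz function $\chi:\R^d\to[0,1]$ which is $1$ on $S_\eps$ and $0$ off
$S_{2\eps}$. Then $\chi\psi$ is $3$-Lipschitz, and for large $n$ it equals $\psi$ on
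$\partial R_n$. Applying \eqref{eq:parts} to $\chi\psi$ gives
$|\int\psi\,\dd b_M|\le C|S_{3\eps}|$. Now choose $\eps$, then $\delta'$ and $n_0$.
\end{proof}

\section{Entropy and surface tension}\label{sec:entropy}

\subsection{Entropy}

The function $H(p)=\sum_ip_i\log p_i$, with $0\log0=0$, is continuous and strictly
convex on $[0,1]^D$. The negative entropy of a cover is
\[
 \cH(M)=\int H(p_M)\,\dd x=\frac1{n^d}\sum_e\frac{M_e}N\log\frac{M_e}N .
\]

\begin{lemma}\label{lem:stirling}
As $\min(n,N)\to\infty$, uniformly over nonempty sets $\mathcal M$ of covers of $R_n$,
\[
 \frac1{Nn^d}\log\sum_{M\in\mathcal M}\wt(M)=-\min_{M\in\mathcal M}\cH(M)+o(1).
\]
\end{lemma}

\begin{proof}
For $0\le m\le N$ let $g(m)=\log m!-\frac mN\log N!$. By Stirling's formula,
$g(m)=m\log\frac mN+O(\log N)$. Since $\sum_vN_v=2K(M)$ and $g(N)=0$,
\[
 \log\wt(M)=\sum_{v\in\partial R_n}g(N_v)-\sum_eg(M_e)
 =-Nn^d\,\cH(M)+O\big(N|\partial R_n|+n^d\log N\big).
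\]
The error is $o(Nn^d)$, and so is $\log|\mathcal M|\le|E(R_n)|\log(N+1)$.
\end{proof}

\subsection{Legendre duality}

As a supremum of affine functions, $\sigma$ is convex and lower semicontinuous. Call
$\sum_ip_ie_i$ the \emph{slope} of a probability vector $p$. The next lemma is the
Gibbs variational principle.

\begin{lemma}\label{lem:gibbs}\leavevmode
\begin{enumerate}
\item[(a)] If a probability vector $p$ has slope $s$, then
$-\log D\le\sigma(s)\le H(p)\le0$.
\item[(b)] There is a smooth map $s\mapsto p(s)$ on $\cN^\circ$ such that $p(s)$ is a
strictly positive probability vector of slope $s$ with $H(p(s))=\sigma(s)$.
\item[(c)] For every $s\in\cN$, $\sigma(s)$ is the minimum of $H$ over probability
vectors of slope $s$. Consequently $\sigma$ is strictly convex on $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p^\alpha_i=\exp(\alpha\cdot e_i-F(\alpha))$. If $p$ has slope $s$, then by
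Jensen's inequality
\[
 H(p)-\big(\alpha\cdot s-F(\alpha)\big)=\sum_ip_i\log(p_i/p_i^\alpha)\ge0,
\]
with equality when $p=p^\alpha$. Together with $\sigma\ge-F(0)$, this gives (a).

If $s\in\cN^\circ$, then $F(\alpha)-\alpha\cdot s\ge\max_i\alpha\cdot(e_i-s)$ tends to
infinity with $|\alpha|$, so it has a minimizer. There
$s=\nabla F(\alpha)=\sum_ip^\alpha_ie_i$. The Hessian of $F$ is the covariance matrix
of the $e_i$ under $p^\alpha$, which is positive definite because $\cN$ has interior.
So the minimizer $\alpha(s)$ is unique and smooth in $s$, and $p(s)=p^{\alpha(s)}$
satisfies (b).

For (c), let $p$ be a limit point of $p(ts)$ as $t\uparrow1$. It has slope $s$, and
$H(p)\le\limsup_{t\uparrow1}\sigma(ts)\le\sigma(s)$ by convexity. Strict convexity is
then inherited from $H$.
\end{proof}

\begin{rem}
Although we do not need it, this also explains why \eqref{eq:sigma} is the surface
tension on the torus $\Lambda/nW$. There $\wt=L/(N!)^{n^d}$, and
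Lemma~\ref{lem:stirling} holds with the same proof. By (a) and Jensen's inequality, a
cover of average slope $s$ has $\cH\ge\sigma(s)$. By (c), translation invariant covers
approach this bound as $N\to\infty$. So the growth rate of covers with average slope
within $r$ of $s$ tends to $-\sigma(s)$ as $r\to0$.
\end{rem}

\section{Large deviations}\label{sec:ldp}

\subsection{Set up, statement, and corollaries}

Fix \emph{thresholds} $\theta_k\to0$. A cover $M$ of $R_n$ is \emph{admissible} if it
is feasible and $\|b_M-b\|<\theta_{\min(n,N)}$. When $N\to\infty$ first, the threshold
is simply $\theta_n$. Let $\rho_{n,N}$ be the law of $\omega_M$, where $M$ is an
admissible cover chosen with probability proportional to $\wt(M)$. Define $J$ on $\cX$
by
\[
 J(\omega)=\int_R\sigma(\omega(x))\,\dd x\quad\text{if }\omega\in\AF(R,b),
 \qquad J(\omega)=\infty\quad\text{otherwise}.
\]
Limits written $n,N\to\infty$ are limits as $\min(n,N)\to\infty$.

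\begin{thm}[Large deviation principle]\label{thm:ldp}
Let $\Lambda$, $R$ and $R_n$ be as in Section~\ref{sec:background}, and let $b$ be
extendable outside. Then $I=J-\min J$ is a good rate function. There is a sequence
$\eta_k\to0$ such that, for any thresholds $\theta_k\to0$ with $\theta_k\ge\eta_k$ and
any Borel set $A\subset\cX$,
\[
 -\inf_{A^\circ}I\le\liminf_{n,N\to\infty}\frac{\log\rho_{n,N}(A)}{Nn^d}
 \le\limsup_{n,N\to\infty}\frac{\log\rho_{n,N}(A)}{Nn^d}\le-\inf_{\overline A}I .
\]
In particular, the same bounds hold for the iterated limits
$\liminf_{n}\liminf_{N}$ and $\limsup_{n}\limsup_{N}$.
\end{thm}

\begin{cor}[Limit shape]
The rate function has a unique minimizer $\omega_{\min}$. For each $\eps>0$ there is
$c>0$ such that
$\rho_{n,N}\{\omega:\|\omega-\omega_{\min}\|\ge\eps\}\le e^{-cNn^d}$ for all large $n$
and $N$.
\end{cor}

\begin{proof}
The set $\AF(R,b)$ is convex and $\sigma$ is strictly convex, which gives uniqueness.
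A good rate function has positive infimum on any closed set which contains none of its
zeros, so the upper bound gives the estimate.
\end{proof}

For $A\subset\cX$, let $m_{n,N}(A)$ be the least value of $\cH(M)$ over admissible
covers with $\omega_M\in A$, or $\infty$ if there are none. The theorem reduces to two
deterministic statements, in which the thresholds are as above.

\begin{lemma}[Lower bound]\label{lem:lower}
If $A$ is open, then $\limsup_{n,N\to\infty}m_{n,N}(A)\le\inf_AJ$.
\end{lemma}

\begin{lemma}[Upper bound]\label{lem:upper}
If $A$ is closed, then $\liminf_{n,N\to\infty}m_{n,N}(A)\ge\inf_AJ$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
The set $\AF(R,b)$ is nonempty, convex, closed and bounded in $L^2(R)$. On it $J$ is
bounded and convex, and lower semicontinuous in $L^2$ by Fatou's lemma. So the level
sets of $J$ are weakly compact in $L^2$, and therefore compact in $\cX$. Hence $\min J$
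is attained and $I$ is good.

Both lemmas apply to $A=\cX$. They show that admissible covers exist for large $n,N$,
and that $m_{n,N}(\cX)\to\min J$. By Lemma~\ref{lem:stirling},
\[
 \frac{\log\rho_{n,N}(A)}{Nn^d}=m_{n,N}(\cX)-m_{n,N}(A)+o(1)
 =\min J-m_{n,N}(A)+o(1).
\]
Now apply Lemma~\ref{lem:lower} to $A^\circ$ and Lemma~\ref{lem:upper} to
$\overline A$.
\end{proof}

\subsection{Discrete approximation}

\begin{thm}\label{thm:approx}
Let $b$ be extendable outside and let $\delta>0$. There is $k_0$ such that, for all
$n,N\ge k_0$ and all $\omega\in\AF(R,b)$, some cover $M$ of $R_n$ has $M_e\ge1$ on
every edge and
\[
 \|\omega_M-\omega\|<\delta,\qquad \cH(M)<J(\omega)+\delta,\qquad
 \|b_M-b\|<\delta .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:flux}, it is enough to obtain the first two inequalities for every
$\delta$. Fix $\eps\in(0,1)$ so small that $U$ contains the $3\eps$-neighborhood of
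$R$. All estimates below are uniform in $\omega$.

\smallskip
\emph{Smoothing.} Let $\widetilde\omega$ equal $\omega$ on $R$ and $\omega_{\rm out}$
on $U\setminus R$. It is divergence-free on $U$, because by \eqref{eq:AF} so is
$(\omega-\omega_{\rm out})\one_R$. On the $\eps$-neighborhood of $R$, define
\[
 s=(1-\eps)\,\widetilde\omega*\kappa_\eps,\qquad q=p(s),
\]
with $p(\cdot)$ from Lemma~\ref{lem:gibbs}(b). The field $s$ takes values in the
compact set $(1-\eps)\cN\subset\cN^\circ$. Hence $q_i\ge c_\eps>0$ and
$\|q\|_{C^2}\le C_\eps$, and
\begin{equation}\label{eq:q}
 \sum_iq_i=1,\qquad\sum_ie_i\cdot\nabla q_i=\operatorname{div}s=0 .
\end{equation}
Put $\gamma_\eps=\eps|R|+2|S_\eps|$. If $|a|\le1$ and $\mathrm{Lip}(a)\le1$, then
$(a\one_R)*\kappa_\eps$ is within $\gamma_\eps$ of $a\one_R$ in $L^1$. Moving the
convolution onto the test function, and using Jensen's inequality and the boundedness
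of $\sigma$, we get
\begin{equation}\label{eq:smooth}
 \|s\one_R-\omega\|\le C\gamma_\eps,\qquad
 \int_RH(q)=\int_R\sigma(s)\le\int_R\sigma(\widetilde\omega)*\kappa_\eps+C\eps
 \le J(\omega)+C\gamma_\eps .
\end{equation}

\smallskip
\emph{Correcting.} Let $n$ be large, and let $E^+$ be the set of edges of
$\frac1n\Lambda$ with at least one endpoint in $R_n$. Give the edge of type $i$ at a
white vertex $w$ the value $q_i(w)$. These values sum to $1$ at each white vertex of
$R_n$. At a black vertex $v\in R_n$ they sum to $1+r(v)$, where by Taylor's formula and
\eqref{eq:q}
\[
 r(v)=\sum_iq_i(v-e_i/n)-1=O_\eps(n^{-2}).
\]
Set $r=0$ at all other black vertices, and for white $w$ define
\[
 t(w)=\sum_{j\ge0}r\Big(w+\frac{e_1+j(e_1-e_2)}n\Big).
\]
The sum has $O(n)$ nonzero terms, so $t=O_\eps(1/n)$. It also telescopes:
$t(v-e_1/n)-t(v-e_2/n)=r(v)$. At each white vertex $w$, subtract $t(w)$ from the edge
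of type $1$ and add it to the edge of type $2$. The resulting function $y$ on $E^+$
sums to exactly $1$ at every vertex of $R_n$.

\smallskip
\emph{Rounding.} We round $Ny$ to integers by the usual argument for integrality of
network flows \cite{FF}. Suppose the set of edges with non-integer values is nonempty.
No vertex of $R_n$ meets exactly one of them, since the sum there is $N$. So they
contain either a cycle, necessarily even, or a path with both ends outside $R_n$.
Alternately add and subtract a common amount along it, stopping as soon as some value
becomes an integer. This preserves the sums at vertices of $R_n$, and no value crosses
an integer. Repeating, we reach $M:E^+\to\Z$ with $|M_e-Ny_e|<1$ and sum $N$ at every
vertex of $R_n$.

\smallskip
For the edge $e$ of type $i$ at $w$ we now have $M_e/N=q_i(w)+O_\eps(1/n+1/N)$. So
$M_e\ge1$ when $n$ and $N$ are large, and the restriction of $M$ to the edges of $R_n$
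is a cover. Since $R_n$ approximates $R$, we have $p_M\to q\one_R$ in $L^1$ as
$n,N\to\infty$. Therefore $\|\omega_M-s\one_R\|\to0$ by \eqref{eq:slope}, and
$\cH(M)\to\int_RH(q)$ by the uniform continuity of $H$. As $\gamma_\eps\to0$ with
$\eps$, \eqref{eq:smooth} completes the proof.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Choose $\eta_k\to0$ so slowly that Theorem~\ref{thm:approx} applies with
$\delta=\eta_k$ whenever $k=\min(n,N)$ is large. This is the sequence in
Theorem~\ref{thm:ldp}. Let $\omega\in A\cap\AF(R,b)$. The cover given by
Theorem~\ref{thm:approx} is admissible because $\theta_k\ge\eta_k$, and its flow lies
in $A$ for large $k$ because $A$ is open. Hence $m_{n,N}(A)\le J(\omega)+\eta_k$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
We may assume the $\liminf$ is finite. Take admissible covers $M_j$, with
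$n_j,N_j\to\infty$ and $\omega_{M_j}\in A$, such that $\cH(M_j)$ converges to it. The
functions $p_{M_j}$ are bounded and supported in a fixed ball, so along a subsequence
they converge weakly in $L^2$ to some $p$. Off $S_\eps$ and for large $j$, $p_{M_j}$ is
a probability vector in $R$ and is zero outside $R$. So almost everywhere the same is
true of $p$.

Let $\omega=\sum_ip_ie_i$, which takes values in $\cN$ on $R$. Then $s_{M_j}\to\omega$
weakly, so $\omega\in A$ by \eqref{eq:slope}. Since $\|b_{M_j}-b\|\to0$, passing to the
limit in \eqref{eq:green} gives $\omega\in\AF(R,b)$. Finally $p\mapsto\int H(p)$ is
convex and continuous in $L^2$ on the ball, hence weakly lower semicontinuous. By
Lemma~\ref{lem:gibbs}(a),
\[
 \lim_j\cH(M_j)\ge\int_RH(p)\ge\int_R\sigma(\omega)\ge\inf_AJ .\qedhere
\]
\end{proof}

\section{Boundary conventions}\label{sec:examples}

\subsection{Normalization of the weights}

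Among covers of $R_n$, the number of dimers varies by at most $N|\partial R_n|$. So
replacing $\wt$ by the unnormalized weight $L$ changes probabilities by a factor
$\exp(O(|\partial R_n|N\log N))$. It follows that Theorem~\ref{thm:ldp} also holds for
$L$ as long as $|\partial R_n|\log N=o(n^d)$. When $|\partial R_n|=O(n^{d-1})$, this
means $\log N=o(n)$.

If $N\to\infty$ first, however, the weight $L$ selects the covers with the most dimers,
whatever their entropy, and the theorem can fail. The following example adapts the
stacks of slabs used in \cite{CSW} to study fixed boundary conditions.

Take the body-centered cubic lattice, with $W=\Z^3$ and edge vectors
$(\pm\frac12,\pm\frac12,\pm\frac12)$. Let $R=[0,1]^3$, and let $b$ be the boundary
value of the constant flow $\omega_0=(0,0,\frac12)$, which is extendable outside. Put
$f_j=\frac12((-1)^j,(-1)^j,1)$. Let $\tau$ be the matching which joins each
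$w\in\{0,\dots,n-1\}^3$ to $w+f_{w_3}$, and let $R_n$ be the subgraph induced on its
vertices, scaled by $1/n$.

A function $y:E(R_n)\to[0,1]$ with vertex sums at most $1$ has total at most $n^3$, and
equality forces $y=\one_\tau$. Indeed, in that case all vertex sums are $1$. The lowest
white layer is adjacent only to the lowest black layer, which has the same size, so $y$
matches these two layers with each other, and so on upward. In the $j$th pair of layers
the mean edge vector under $y$ is the difference $f_j$ of their centroids. As $f_j$ is
a vertex of $\cN$, no other edge type is used.

By compactness there is therefore $c_n>0$ such that
\begin{equation}\label{eq:far}
 \max_e|M_e/N-\one_\tau(e)|\ge1/n\quad\Longrightarrow\quad K(M)\le(n^3-c_n)N .
\end{equation}
On the other hand, $M^*=(N-8)\one_\tau+1$ is a feasible cover with
$K(M^*)\ge n^3(N-8)$. Its flow tends to $\omega_0$ as $n,N\to\infty$, so by
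Lemma~\ref{lem:flux} it is admissible when the thresholds decay slowly enough. The
proof of Lemma~\ref{lem:stirling} shows that $L(M)=(N!)^{K(M)/N}e^{O_n(N)}$. So under
the weight $L$, the covers in \eqref{eq:far} have total probability at most
$(N!)^{-c_n}e^{O_n(N)}$.

Consequently, if $\omega_0\notin\overline A$ and $n$ is large, then
$N^{-1}\log\rho_{n,N}(A)\to-\infty$ as $N\to\infty$. But $J$ is finite at
$\omega_0+(\partial_2\psi,-\partial_1\psi,0)$ for every small smooth $\psi$ supported
inside $R$, so the lower bound fails.

It fails in the same way if the boundary multiplicities are frozen at those of $M^*$,
since for large $N$ no cover as in \eqref{eq:far} has these multiplicities. So the
theorem cannot be stated for an arbitrary single choice of admissible multiplicities
either.

\subsection{The reference flow}

The discrete boundary value is written in \cite{KW} as
$\frac12n^{1-d}\sum_{v\in\partial R_n}\sign(v)(N_v/N)\delta_v$. Consider the Aztec
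diamond in $[0,1]^2$, whose boundary vertices have degree $2$ and have a single color
on each side. When $N_v\equiv N$, this expression agrees with \eqref{eq:flux} up to
sign. In general it is not the flux. Requiring it to converge to $b=0$ forces
$N_v/N\to0$ on average along the boundary. Then by \eqref{eq:green} every limiting flow
has flux of density $\pm\frac12$, and so lies outside $\AF(R,0)$.

\section{Open questions}\label{sec:questions}

\begin{question}
In the example of Section~\ref{sec:examples}, every flow in $\AF(R,b)$ takes values in
a face of $\cN$. Suppose instead that $(R,b)$ is \emph{flexible} in the sense of
\cite{CSW}, so that near each interior point some flow in $\AF(R,b)$ stays in a compact
subset of $\cN^\circ$. Is there an equally short proof of a large deviation principle
for arbitrary fixed boundary multiplicities whose flux converges to $b$? The upper
bound of Lemma~\ref{lem:upper} applies unchanged. What is missing is a version of
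Theorem~\ref{thm:approx} with prescribed multiplicities.
\end{question}

\end{document}
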